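\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
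\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\title{Which algebraic groups are model complete?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C10; Secondary 03C60, 20G15}
\thanks{\textit{Key words and phrases}. linear algebraic groups, model completeness, abstract homomorphisms}

\begin{document}

\begin{abstract}
We determine the connected linear algebraic groups $G$ over $\Qq^{\mathrm{alg}}$ for which the group $G(\Cc)$ is model complete. Over the real, $p$-adic and many other fields $K$, we determine when $G(K)$ is model complete with parameters, provided that $G$ has no anisotropic semisimple normal subgroup. We also show that the split group $\SO_4$ over a model complete field need not be model complete, contrary to a theorem stated by Hoffmann, Kowalski, Tran and Ye.
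\end{abstract}

\maketitle

\section{Introduction}
This paper aims to find out which algebraic groups are model complete in the pure language of groups. A structure is \emph{model complete} if all embeddings between models of its theory are elementary. It is \emph{model complete with parameters} if this holds after naming all its elements.

Hoffmann, Kowalski, Tran and Ye \cite{HKTY} proposed that non-commutative groups coming from geometry should be model complete, as the fields $\Cc$, $\Rr$ and $\Qq_p$ are, and they studied split semisimple groups. Fr\k{a}cek and Kowalski \cite{FK} treated the Heisenberg group and expected the same behaviour of unitriangular and other unipotent groups. To our knowledge, no other non-commutative algebraic groups have been treated. We consider arbitrary connected linear groups in characteristic $0$. Over $\Cc$, and for groups defined over $\Qq^{\mathrm{alg}}$, there turn out to be exactly two obstructions.

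Let $Z$ be the center of $G$ and $G'$ its derived group. The first obstruction is the failure of the following condition.
\begin{itemize}
\item[(Z)] The group $Z\cap G'$ is finite, or it has finite index in $Z$.
\end{itemize}
We also need a condition on a field $K$ of characteristic $0$.
\begin{itemize}
\item[(H)] Every finite extension $K_1$ of $K$ is model complete with parameters, and $K_1^*/K_1^{*n}$ is finite for all $n>0$.
\end{itemize}
It holds for algebraically closed, real closed, $p$-adically closed \cite{PR} and pseudofinite \cite{CDM} fields of characteristic $0$.

\begin{thmA}
Suppose that $K$ satisfies \textup{(H)}. Let $G$ be a connected linear algebraic group over $K$ with no non-trivial connected semisimple normal subgroup that is anisotropic over $K$. Then $G(K)$ is model complete with parameters if and only if $G$ satisfies \textup{(Z)}. This statement fails for every field of characteristic $0$ which does not satisfy \textup{(H)}.
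\end{thmA}

The theorem covers all solvable groups, and all groups at all when $K$ is algebraically closed. Anisotropic Levi factors are allowed if they act non-trivially on the unipotent radical, as in $\Rr^n\rtimes\SO_n(\Rr)$. The second obstruction appears when the parameters are removed.

\begin{thmB}
Let $G$ be a connected linear algebraic group over $\Qq^{\mathrm{alg}}$. Then $G(\Cc)$ is model complete if and only if $G$ satisfies \textup{(Z)} and the following condition.
\begin{itemize}
\item[(E)] Every endomorphism of the algebraic group $G_{\Cc}$ which is injective on $G(\Qq^{\mathrm{alg}})$ is injective on $G'(\Cc)$.
\end{itemize}
\end{thmB}

The criterion can be checked by an algorithm. It shows that all complex reductive groups and all their parabolic subgroups are model complete, while the perfect centerless group $(\Cc^2\oplus\Cc^2)\rtimes\SL_2(\Cc)$ is not. The method also confirms the expectation of \cite{FK} about unitriangular groups over every model complete field of characteristic $0$ (Corollary \ref{unip}).

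The Main Theorem of \cite{HKTY} asserts that $G(K)$ is model complete whenever $G$ is split semisimple and $K$ is model complete. In this generality it is false.

\begin{thmC}
There is a model complete field $K$ of characteristic $0$ such that, for the split group $G=\SO_4$, the group $G(K)$ is not model complete, even with parameters.
\end{thmC}

The argument in \cite[Section 2.4]{HKTY} works in a disjoint union of copies of $K$. But $\SO_4(K)$ also remembers an identification of the square classes of two copies, and this may carry a lot of information. Our example does not concern the classical fields or the groups $G(K)'$. It uses the variety-excluding fields of Szachniewicz and Ye \cite{SY}, which generalize those of Johnson and Ye \cite{JY}.

The main tool is Theorem \ref{structure}. It says that a homomorphism $G(L)\to G(M)$ fixing $G(K)$ agrees, modulo the center, with an automorphism of $G(M)$. To prove it, we attach to the homomorphism a ring map from $L$ to the centroid of the Lie algebra. Centroids were brought into model theory by Myasnikov \cite{Mya}. The role of Artinian algebras and derivations in abstract homomorphisms was found by Borel and Tits \cite[\S 8]{BT}; see also \cite{Rap}. Abstract \emph{isomorphisms} of algebraic groups over $\Qq^{\mathrm{alg}}$ were analysed by Fr\'econ \cite{Fre}. Embeddings may collapse the group into a smaller one, and we control this by iterating them, as in Fitting's lemma (Theorem \ref{dense}).

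Section 2 contains the results about homomorphisms. Section 3 contains the proofs of Theorems A, B and C.

\section{Homomorphisms of groups of rational points}
Subsections \ref{secclass} and \ref{secmt} recall known results, and Subsection \ref{seccent} splits a group into blocks. Subsection \ref{secfix} describes homomorphisms which fix the points over a subfield. Subsection \ref{secalg} deals with embeddings of the group of algebraic points.

\subsection{Background on algebraic groups}\label{secclass}
From now on fields have characteristic $0$, algebraic groups are linear, and $G$ is connected.

\begin{notation}
Let $U$ be the unipotent radical of $G$ and $R$ a Levi subgroup. Then $Z=Z_u\times Z_s$, where $Z_u=Z\cap U$ and $Z_s=Z\cap R$. Let $S$ be the largest connected semisimple normal subgroup of $G$. Gothic letters denote Lie algebras, and we put $\fw:=[\fg,\fu]$. Thus $\fg'=\fr'\oplus\fw$ and $\fz\cap\fg'\subseteq\fw$. The largest nilpotent ideal of $\fg$ is $\fu\oplus\fz_s$.
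\end{notation}

We freely use the Zariski density of $G(K)$, and the fact that every torus is a quotient of $\Res_{E/K}\gm$ for an \'etale algebra $E$. Reductive subgroups of $G$ are $U$-conjugate into $R$ \cite{Mos}. Abstract homomorphisms between groups of points of unipotent groups correspond under $\log$ to homomorphisms of Lie rings (Malcev).

\begin{fact}\label{basic}
Let $G$ be defined over $K$.
\begin{enumerate}
\item A nilpotent subgroup of $G(K)$ normalized by a Zariski dense subgroup lies in $U(K)\times Z_s(K)$.
\item The centralizer of $US$ is $Z(U)\times Z_s$.
\item The commutators $[g,u]$ with $g\in G(K)$, $u\in U(K)$ generate $\exp\fw(K)$.
\end{enumerate}
\end{fact}
\begin{proof}
(1) The product of $U$ with the closure of the subgroup is normal and nilpotent. Its intersection with $R$ is therefore central in $R$ and acts trivially on $U$.

(2) A normal subgroup of $R$ acting trivially on $U/U'$ acts trivially on $U$. Hence $C_G(U)=Z(U)\times C_R(U)$. The normal subgroup $C_R(US)$ of $R$ contains no simple factor, so it is central.

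(3) Modulo $U(K)'=U'(K)$, these commutators generate the sum of the images of the maps $\Ad(g)-1$. Now use density.
\end{proof}

\begin{theorem}[{\cite[Theorem (A)]{BT}}]\label{bt}
Let $H$ be an isotropic absolutely almost simple group over $L$, and $H_1$ an adjoint absolutely simple group over $M$. Let $f:H(L)\to H_1(M)$ be a homomorphism such that the image of the subgroup generated by the unipotent elements is Zariski dense. Then $f=\beta\circ\varphi$ for a unique field embedding $\varphi:L\to M$ and a unique isogeny $\beta:{}^{\varphi}H\to H_1$.
\end{theorem}

\begin{theorem}[{see \cite[Chapter VIII, Theorem B]{Mar}}]\label{margulis}
Let $H$ be a split simply connected semisimple group over a number field $k_0$. Every homomorphism $H(k_0)\to\GL_n(K)$ is the restriction of a morphism of algebraic groups $(\Res_{k_0/\Qq}H)_K\to\GL_n$.
\end{theorem}

\subsection{Background from model theory}\label{secmt}
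We call $M$ \emph{big over} $L$ if $M$ is special and the cofinality of $|M|$ exceeds $|L|$. Then $M$ and the structures definable in it over $L$ are $|L|^+$-saturated and strongly $|L|^+$-homogeneous \cite[Section 10.4]{Hod}.

\begin{remark}\label{test}
To prove that $G(K)$ is model complete, it suffices to consider embeddings $G(L)\to G(M)$ with $K\preccurlyeq L\preccurlyeq M$ and $M$ big over $L$. With parameters, it suffices to consider those fixing $G(K)$ pointwise. Indeed, any embedding between models extends elementarily to one between special models of the same large cardinality. Both of these are isomorphic to $G(L)$ for a special $L\succcurlyeq K$, and we may then enlarge the target. This reduction is due to Johnson \cite[Theorem 2.17]{HKTY}.
\end{remark}

We use two facts about abelian groups \cite[Chapter 2]{Pre}. An $\aleph_1$-saturated one is pure-injective. A pure embedding between elementarily equivalent ones is elementary.

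\begin{remark}\label{finite}
Suppose that $K$ satisfies (H) and $K\preccurlyeq L\preccurlyeq M$. By Kummer theory and inflation-restriction, $H^1(K,N)$ is finite for every finite commutative $K$-group $N$. So a central isogeny has finite cokernel on $K$-points. If $D$ is a commutative $K$-group, it follows that $D(L)=D(K)D(L)^n$ for all $n>0$, and that $D(M)/D(L)$ is a $\Qq$-vector space.
\end{remark}

\begin{lemma}\label{cocycle}
Let $L\preccurlyeq M$ and let $V$ be a representation of $R$ over $L$. Every $1$-cocycle $R(L)\to V(M)$ extends to $R(M)$.
\end{lemma}
\begin{proof}
For $\Ff\in\{L,M\}$ consider the space $\bigoplus_{g\in R(\Ff)}V^*(\Ff)$, and write $\langle\xi,g\rangle$ for $\xi$ in the summand $g$. Let $D_{\Ff}$ be its quotient by the span of all elements $\langle\xi,gh\rangle-\langle\xi,g\rangle-\langle\xi\circ g,h\rangle$. Cocycles $R(\Ff)\to V(M)$ are the $\Ff$-linear maps $D_{\Ff}\to M$. A linear dependence in $D_M$ between given elements of $D_L$ is witnessed by finitely many defining relations, so by an existential formula over $L$. Hence there is also a dependence in $D_L$. Thus $M\otimes_LD_L\to D_M$ is injective, and linear forms extend.
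\end{proof}

\subsection{The centroid}\label{seccent}
Let $G$ be defined over $K$. Let $\mathcal C$ be the algebra of linear maps $c:\fg\to\fg$ with $c[x,y]=[cx,y]=[x,cy]$. They commute with $\Ad G$. Let $A$ be the image of $\mathcal C$ in $\End(\fg')$, and $\bar A$ its image in $\End(\fw)$. Since $cd[x,y]=[cx,dy]=dc[x,y]$, the algebra $A$ is commutative. An element of $\mathcal C$ kills $\fg'$ if and only if its image lies in $\fz$, so $A$ also acts faithfully on $\fg/\fz$. These constructions commute with field extensions, and we write $A_M$ for $A\otimes_KM$.

Write $A=\prod_jA_j$ with $A_j$ local. Each $A_j$ contains a unique copy $K_j\supseteq K$ of its residue field.

\begin{lemma}\label{blocks}
There are a connected subgroup $Z_0\leqslant Z$, connected groups $G_j$ over $K_j$ and a central isogeny over $K$
$$\pi:\widetilde G:=Z_0\times\prod_j\Res_{K_j/K}G_j\longrightarrow G$$
with the following properties, where $\fg_*:=\bigoplus_j\fg_j$.
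\begin{enumerate}
\item We have $\fg_j'=A_j\fg'$, the field $K_j\subseteq A_j$ acts on it by scalars, and $\fz\cap\fg_*\subseteq\fg'$.
\item Each element of $G(K)$ acts on $G_j$ by conjugation as a $K_j$-automorphism.
\item The $\fg_j$ with $A_j\fw=0$ are exactly the simple ideals of the Lie algebra of $S$. The corresponding $G_j$ are absolutely almost simple.
\end{enumerate}
\end{lemma}
\begin{proof}
Work over $K^{\mathrm{alg}}$. The primitive idempotents $e$ of $A$ form Galois orbits $\mathrm{Hom}_K(K_j,K^{\mathrm{alg}})$. Let $\hat\fg_e$ be the preimage of $e(\fg/\fz)$. These ideals commute pairwise and $\hat\fg_e'=e\fg'$. Each is the centralizer of the others, so it is the Lie algebra of a connected normal subgroup $\hat G_e\supseteq Z^0$.

In $\hat G_e/\hat G_e'$ choose a connected complement, up to isogeny, to the image of $Z^0$. Let $G_e$ be its preimage. Such complements exist over the field of definition of $e$, so the choice can be made Galois equivariantly. Choose likewise a complement $Z_0$ to $(Z\cap G')^0$ in $Z^0$. Then $\fg_e+\fz=\hat\fg_e$ and $\fg_e\cap\fz\subseteq e\fg'\subseteq\fg_e$. It follows that $\fg=\fz_0\oplus\bigoplus_e\fg_e$, which gives $\pi$, (1) and (2).

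If $e\fw=0$, then $\fg_e$ is reductive and its center lies in $\fg_e'$. So it is semisimple, and it is simple as $e$ is primitive. Conversely, a simple ideal is a direct factor of $\fg$, and the projection onto it gives a primitive idempotent.
\end{proof}

\subsection{Homomorphisms fixing the points over a subfield}\label{secfix}
We begin by differentiating an abstract intertwining relation.

\begin{lemma}\label{diff}
Let $\rho:G\to\GL(V)$ be a representation over $L$, and let $H\leqslant\GL(V_1)$ be an algebraic group over $M$. Let $F:V\to V_1$ be an additive map whose image spans $V_1$. Suppose that for each $g\in G(L)$ there is $h\in H(M)$ with $F\rho(g)=hF$. Then for each $x\in\fg(L)$ there is a unique $y\in\fh(M)$ with $F\,d\rho(x)=yF$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the ring of those $a\in\End_L(V)$ for which $Fa=\psi(a)F$ with some $\psi(a)\in\End_M(V_1)$. Then $\psi(a)$ is unique, and $\psi$ is a homomorphism of $\Qq$-algebras. If $x$ is nilpotent, we can take $y=\log\psi(\rho(\exp x))$. By the Jordan decomposition, it remains to treat $x$ tangent to an $L$-torus $T$.

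Write $V=V^T\oplus V_+$, and let $B$ be the $L$-span of $T(L)$ in $\End(V_+)$. Let $B^+:=\Qq\times B\subseteq\End(V)$, where the factor $\Qq$ acts on $V^T$ and is omitted if $V^T=0$. This is a finite product of fields containing $\rho(T(L))$.

\smallskip\noindent{\bf Claim.} $B^+\subseteq\mathcal O$.
\begin{proof}[Proof of Claim]
Let $a\in B_0:=B^+\cap\mathcal O$, so that $V=\ker a\oplus aV$. The map $\psi(a)$ kills the span of $F(\ker a)$ and maps the span of $F(aV)$ onto itself. So $V_1$ is the direct sum of these spans. Hence the operator equal to $0$ on $\ker a$ and to $a^{-1}$ on $aV$ lies in $B_0$. Therefore $B_0$ is a product of fields.

If $B_0\neq B^+$, then there are distinct ring homomorphisms $\sigma,\tau$ from $B^+$ to an algebraically closed field $\Omega$ which agree on $B_0$, and so on $T(L)$. A homomorphism factoring through $B$ is given by an embedding of $L$ and a non-trivial weight of $T$, so it is non-trivial on $T(L)$. Hence both $\sigma$ and $\tau$ factor through $B$. They differ on $L$, since $T(L)$ spans $B$. The Zariski closure of $(\sigma,\tau)(L)$ in $\Omega^2$ is a linear subspace, so it is $\Omega^2$. As $T$ is unirational, $T(L)$ is dense in ${}^{\sigma}T\times{}^{\tau}T$. Then both weights are trivial, a contradiction.
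\end{proof}

Choose a surjection $\Res_{E/L}\gm\to T$ and $e\in E$ mapping to $x$. Let $\gamma(t)$ be the image of $1+te$. Then $\rho(\gamma(t))=1+tP(t)(1+tQ(t))^{-1}$ with $P,Q\in B[t]$ and $P(0)=d\rho(x)$. Applying $\psi$ to the coefficients, we get a rational curve whose values at almost all $t\in\Qq$ lie in $H$. So its derivative $\psi(d\rho(x))$ at $0$ lies in $\fh$.
\end{proof}

In the next two results, $G$ is defined over a common subfield $k$ of $L$ and $M$, and $f:G(L)\to G(M)$ is a homomorphism fixing $G(k)$ pointwise. By Fact \ref{basic}(1), there is a Lie ring homomorphism $F:\fu(L)\to\fu(M)$ with $f(\exp v)\in\exp(Fv)Z_s(M)$. It fixes $\fu(k)$, and $F\Ad(g)=\Ad(f(g))F$. By Fact \ref{basic}(3), $f(\exp w)=\exp(Fw)$ for $w\in\fw(L)$. Lemma \ref{diff} gives operators $\psi(x)\in\ad\fg(M)|_{\fu}$, for $x\in\fg(L)$, with $F[x,v]=\psi(x)Fv$. If $x\in\fg(k)$, then $\psi(x)=\ad x$.

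\begin{prop}\label{ring}
There is a $k$-algebra homomorphism $\phi:L\to\bar A_M$ such that $F(\lambda w)=\phi(\lambda)w$ for all $\lambda\in L$ and $w\in\fw(k)$.
\end{prop}
\begin{proof}
Put $F_\lambda v:=F(\lambda v)$. For $x\in\fg(k)$ and $v\in\fu(k)$ we have
$$F_\lambda[x,v]=[x,F_\lambda v]=\psi(\lambda x)v.$$
So $F_\lambda$ is $k$-linear on $\fw(k)$. Choose a basis of $\fu(k)$ containing one of $\fw(k)$, and let $c$ be the $M$-linear map agreeing with $F_\lambda$ on it. Then $c\circ\ad x=\ad x\circ c=\psi(\lambda x)$ on $\fu(M)$.

Thus $x\mapsto c\circ\ad x$ is an $R$-equivariant linear map $\fr(M)\to\ad\fg(M)|_{\fu}$. Lift it to an equivariant map $c:\fr(M)\to\fg(M)$. The resulting map $c$ on $\fu\oplus\fr$ commutes with $\ad\fr$. It also commutes with $\ad\fu$, because $[cx,v]=c[x,v]$ for $x\in\fr$ and $v\in\fu$. Hence $c\in\mathcal C_M$, and we set $\phi(\lambda):=c|_{\fw}$. The map $\phi$ is additive and fixes $k$. Finally,
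$$\phi(\lambda\mu)[x,v]=F[\lambda x,\mu v]=\psi(\lambda x)F_\mu v=\phi(\lambda)[x,F_\mu v]=\phi(\lambda)\phi(\mu)[x,v].\qedhere$$
\end{proof}

\begin{prop}\label{untwist}
Assume that $L\preccurlyeq M$, that $\phi(\lambda)-\lambda$ is nilpotent for all $\lambda\in L$, and that $f(g)g^{-1}$ centralizes $S$ for all $g\in G(L)$. Then $f(g)=\sigma(g\chi(g))$ for an automorphism $\sigma$ of $G(M)$ fixing $G(k)$ pointwise and a homomorphism $\chi:G(L)\to Z(M)$.
\end{prop}
\begin{proof}
We first reduce to the case when $F$ is the inclusion on $\fw(L)$, and may assume $\fw\neq0$ for this. Let $\fm$ be the nilradical of $A$ and $B:=k\oplus\fm$. The extensions $L/k$ and $M/L$ are formally smooth. So $\phi$ lifts to $B_M$, and then extends to a $k$-algebra section $\tilde\phi:M\to B_M$ of the residue map.

Choose a linear section $s:\fm\to\mathcal C$ such that each $s(a)$ has values in $\fg_*$. The non-unital algebra $J$ generated by $s(\fm)$ is nilpotent, since long products kill $\fg'$ and so map $\fg$ into $\fz\cap\fg_*\subseteq\fg'$. Each $s(a)\fg$ is a nilpotent ideal contained in $\fg_*$. As $\fg_*$ is algebraic and meets $\fz_s$ trivially, this ideal lies in $\fu$. We have $[s(a)x,s(b)y]=s(ab)[x,y]$. So $x\otimes a\mapsto s(a)x$ is a $G$-equivariant Lie homomorphism $\fg\otimes\fm\to\fu$. It defines a homomorphism
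$$G(B_M)=\exp(\fg\otimes\fm_M)\rtimes G(M)\longrightarrow G(M)$$
which is the identity on $G(M)$. Let $\sigma_1$ be its composite with $G(\tilde\phi):G(M)\to G(B_M)$.

The endomorphism $\sigma_1$ fixes $G(k)$ and is the identity modulo $U$. On $\fu(M)$ it acts by
$$\lambda v\longmapsto\lambda v+s(\tilde\phi(\lambda)-\lambda)v\qquad(\lambda\in M,\ v\in\fu(k)).$$
This map is the identity on the quotients of the filtration $J^i\fu$, so $\sigma_1$ is an automorphism. It agrees with $F$ on $\fw(L)$. We replace $f$ by $\sigma_1^{-1}f$, which preserves the hypothesis about $S$.

Now let $g\in G(L)$ and $v\in\fu(k)$. Since $\Ad(g)v-v\in\fw(L)$, we get
$$\Ad(f(g))v=F(\Ad(g)v)=\Ad(g)v.$$
By Fact \ref{basic}(2), the cocycle $f(g)g^{-1}$ has values in $Z(U)\times Z_s$. Write this group as $Z\times\exp V$, where $V$ is an $R$-module with $V^R=0$. Then $f(g)g^{-1}=\chi(g)\exp c(g)$, where $\chi$ is a homomorphism to $Z(M)$ and $c$ is a cocycle with values in $V(M)$.

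For $v\in\fu(L)$ and $x\in\fg(k)$ we have $[x,Fv]=F[x,v]=[x,v]$. So $Fv-v$ is central, and $c$ vanishes on $U(L)$. By Lemma \ref{cocycle}, $c$ extends to a cocycle $\tilde c$ on $G(M)/U(M)$. The endomorphism $\sigma(g):=\exp(\tilde c(g))g$ is the identity on $U(M)$ and modulo $U(M)$, so it is an automorphism. It fixes $G(k)$, and $\sigma^{-1}(f(g))\in gZ(M)$.
\end{proof}

\begin{theorem}\label{structure}
Let $K$ and $G$ satisfy the hypotheses of Theorem A, and let $K\preccurlyeq L\preccurlyeq M$ with $M$ big over $L$. Let $f:G(L)\to G(M)$ be a homomorphism fixing $G(K)$ pointwise. Then $f(g)=\sigma(g\chi(g))$ for an automorphism $\sigma$ of $G(M)$ and a homomorphism $\chi:G(L)\to Z(M)$ which is trivial on $G(K)$.
\end{theorem}
\begin{proof}
Put $L_j:=L\otimes_KK_j$ and $M_j:=M\otimes_KK_j$, so that $K_j\preccurlyeq L_j\preccurlyeq M_j$. We define $K_j$-embeddings $\varphi_j:L_j\to M_j$.

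If $A_j\fw\neq0$, then $M_j$ is a residue field of $\bar A_M$. We let $\varphi_j$ be the $K_j$-linear extension of the reduction of the map $\phi$ from Proposition \ref{ring}.

If $A_j\fw=0$, then $G_j$ is isotropic. Let $p_j:G(M)\to G_j^{\mathrm{ad}}(M_j)$ be given by conjugation. We apply Theorem \ref{bt} to $p_jf\pi$ on $G_j(L_j)$, and get $\varphi_j$. By the uniqueness statement applied to $G_j(K_j)$, the map $\varphi_j$ fixes $K_j$ and the isogeny is the canonical one.

By (H), each $\varphi_j$ is elementary, so it extends to an automorphism $\alpha_j$ of $M_j$. Together with the identity of $Z_0(M)$, these give an automorphism $\tilde\alpha$ of $\widetilde G(M)$. It fixes $\widetilde G(K)$, which contains the kernel of $\pi$ on $M$-points, and it commutes with the action of $G(K)$. By Remark \ref{finite} and $K\preccurlyeq M$,
$$G(M)=G(K)\,\pi(\widetilde G(M)),\qquad G(K)\cap\pi(\widetilde G(M))=\pi(\widetilde G(K)).$$
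So $\alpha(a\,\pi(x)):=a\,\pi(\tilde\alpha x)$, for $a\in G(K)$, defines an automorphism of $G(M)$.

Replace $f$ by $\alpha^{-1}f$. Then every $\varphi_j$ becomes the inclusion, so $\phi(\lambda)-\lambda$ is nilpotent. If $A_j\fw=0$, then $p_jf=p_j$ on the normal subgroup $\pi(G_j(L_j))$ of $G(L)$. Its image in $G_j^{\mathrm{ad}}$ is dense and so has trivial centralizer. Hence $p_jf=p_j$ on all of $G(L)$. Now Proposition \ref{untwist} applies.
\end{proof}

It remains to remove $\chi$. This is where (Z) enters.

\begin{lemma}\label{central}
Let $L\preccurlyeq M$ with $M$ big over $L$, and let $\chi:G(L)\to Z(M)$ be a homomorphism such that $g\mapsto g\chi(g)$ is injective. This map extends to an automorphism of $G(M)$ in each of the following cases.
\begin{enumerate}
\item $\fz\subseteq\fg'$.
\item $Z\cap G'$ is finite, and $\chi$ is trivial on $G(K)$, where $K\preccurlyeq L$ is a field of definition of $G$ satisfying \textup{(H)}.
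\end{enumerate}
\end{lemma}
\begin{proof}
The abstract abelianization of $G(L)$ embeds purely in that of $G(M)$, and $Z(M)$ is pure-injective. So $\chi$ extends to $\tilde\chi:G(M)\to Z(M)$. The endomorphism $g\mapsto g\tilde\chi(g)$ is an automorphism as soon as it is bijective on $Z(M)$.

In case (1), it is the identity on $Z_u(M)$ by Fact \ref{basic}(3). It is injective on the finite torsion subgroup $Z_s(M)=Z_s(L)$ of $Z(M)$, so we are done.

In case (2), consider the embedding $Z(L)\to Z(M)$, $z\mapsto z\chi(z)$. It is pure, because it fixes $Z(K)$, which is pure in $Z(M)$, and $Z(L)=Z(K)Z(L)^n$. So it is elementary and extends to an automorphism $\beta$ of $Z(M)$. Then $\eta(z):=\beta(z)z^{-1}\tilde\chi(z)^{-1}$ is a homomorphism on $Z(M)/Z(L)$. For $D=G/G'$, the map $Z(M)/Z(L)\to D(M)/D(L)$ is an injection of $\Qq$-vector spaces, so it splits. Thus $\eta$ extends to a homomorphism $G(M)\to Z(M)$ trivial on $G(L)$. The map $g\mapsto g\tilde\chi(g)\eta(g)$ restricts to $\beta$ on $Z(M)$, as required.
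\end{proof}

\subsection{Embeddings of the group of algebraic points}\label{secalg}
In this subsection $G$ is defined over $k:=\Qq^{\mathrm{alg}}$, and $K$ and $\Omega$ are uncountable algebraically closed fields containing $k$. Condition (E) is unchanged if $\Cc$ is replaced by one of them. We need three lemmas about Lie algebras.

\begin{lemma}\label{semilin}
Let $\fh$ be a finite-dimensional Lie algebra over $K$. Let $P_i:\fh\to\fh$ be finitely many Lie homomorphisms, semilinear over embeddings $\tau_i:K\to K$, with pairwise commuting images. Assume that these images span $\fh$ modulo its center, and that $\sum P_i$ is injective on $\fh'$.

Then there is a decomposition into ideals $\fh=\fa\oplus\bigoplus_i\fh_i$, where $\fa$ is a complement to $\fz(\fh)\cap\fh'$ in $\fz(\fh)$, such that $P_i(\fh_j)$ is central for $j\neq i$. For any such decomposition, the maps $P_i$ induce a $K$-linear isomorphism
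$$\Theta:\bigoplus_i{}^{\tau_i}\fh_i\longrightarrow\fh/\fa,\qquad\text{where }{}^{\tau_i}\fh_i:=\fh_i\otimes_{K,\tau_i}K.$$
\end{lemma}
\begin{proof}
We may assume $\fh'\neq0$. Write $\fh=\fk_1+\dots+\fk_m$ with pairwise commuting non-abelian subalgebras $\fk_l$ and $m$ maximal. This is possible because they are independent modulo the center. The spans of the sets $P_i(\fk_l)$ commute pairwise and span $\fh$ modulo the center. For each $l$, at least one of them is non-abelian. By maximality exactly one is, say for $i=i(l)$, and the others are central.

Let $\hat\fh_i$ be the sum of $\fz(\fh)$ and the $\fk_l$ with $i(l)=i$. Then $P_i$ is injective on $\hat\fh_i'$ and kills $\hat\fh_j'$ for $j\neq i$. So $\fh'=\bigoplus\hat\fh_i'$. Let $\fh_i$ be the sum of $\hat\fh_i'$ and a complement to $\hat\fh_i'+\fz(\fh)$ in $\hat\fh_i$. This gives the decomposition.

The homomorphism $\Theta$ is onto modulo $\fz(\fh)$. So its image contains the derived algebra of $\fh/\fa$, which contains $\fz(\fh)/\fa$. Thus $\Theta$ is onto, and it is bijective by dimension.
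\end{proof}

\begin{lemma}\label{retract}
Assume \textup{(E)}. Let $\fh$ be a subalgebra of $\fg(\Omega)$ and $e:\fg(\Omega)\to\fh$ a linear Lie homomorphism. If $e$ is injective on $\fg'(k)$ and induces the identity on $\fh/\fz(\fh)$, then $\fh+\fz(\Omega)=\fg(\Omega)$.
\end{lemma}
\begin{proof}
We work over $\Omega$. Let $\fn:=e^{-1}(\fz(\fh))$. This is an ideal, $e(x)-x\in\fn$ for all $x$, and $[\fg,\fn]\subseteq\ker e$. So it is enough to show that $e$ is injective on $\fg'$, for then $\fn\subseteq\fz$.

The composition factors of the $G$-module $\fg$ are simple $R$-modules. Suppose that $\fn$ acts non-trivially on such a factor $X$. Then $X$ does not occur in $\fg/[\fg,\fn]$. So the $X$-isotypic component of the $R$-module $\fg$, which is defined over $k$, lies in $\fg'\cap\ker e$. This is impossible. Hence $\fn$ is nilpotent, and $e$ is the identity modulo $\fu\oplus\fz_s$. In particular $\fg'\cap\ker e\subseteq\fw$.

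For $t$ in the center of $\fr$, the element $e(t)$ acts semisimply on $e(\fg)$, so its semisimple part acts in the same way. Replacing $e(t)$ by this part, we get an endomorphism of $\fg$ which is unchanged on $\fg'$ and is still the identity modulo $\fu\oplus\fz_s$. Now $e(\fr)$ is tangent to a reductive subgroup. After conjugating by an element of $U$, we have $e(\fr)\subseteq\fr$, and so $e(x)-x\in\fz_s$ for $x\in\fr$. Therefore the $\fu$-component $\vartheta$ of $e|_{\fu}$ is an $R$-equivariant endomorphism of $\fu$, equal to $e$ on $\fw$.

The ideal $\fc:=\fu(k)\cap\ker\vartheta$ of $\fg(k)$ meets $\fw$ trivially, so it is central. Let $p:\fu\to\fc$ be a projection over $k$ killing $\fw$, and let $\xi\in\Omega$ be transcendental over a field of definition of $\vartheta$. Then $\vartheta+\xi p$ is an equivariant endomorphism of $\fu$ which is injective on $\fu(k)$. Together with the identity of $R$, it defines an endomorphism of $G_\Omega$ which is injective on $G(k)$. By (E), $e$ is injective on $\fw$.
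\end{proof}

\begin{lemma}\label{lift}
Every element of $\Aut(\fg)^0(K)$ agrees modulo $\fz$ with the differential of an automorphism of $G_K$.
\end{lemma}
\begin{proof}
The group $R$ acts trivially on outer derivations. So each derivation is the sum of an inner one and an $R$-invariant one $\delta$. We have $\ad(\delta x)=[\delta,\ad x]=0$ for $x\in\fr$, and $\delta\fu\subseteq\fu\oplus\fz_s$. Thus $\delta$ is the sum of a derivation with central values and an $R$-equivariant derivation of $\fu$, extended by zero on $\fr$. Hence, modulo the normal subgroup of automorphisms trivial on $\fg/\fz$, the group $\Aut(\fg)^0$ is generated by $\Ad G$ and by $R$-equivariant automorphisms of $\fu$. Both lift to $G=U\rtimes R$.
\end{proof}

\begin{theorem}\label{dense}
Assume \textup{(E)}, and let $f:G(k)\to G(K)$ be an embedding of abstract groups. After composing $f$ with an automorphism of $G_K$, we have
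$$f(G(k))Z(K)=G(k)Z(K).$$
\end{theorem}
\begin{proof}
We may assume that $G$ is not commutative. Let $H$ be the Zariski closure of the image of $f$. It is connected, since $G(k)$ is generated by divisible subgroups.

\smallskip\noindent{\bf Claim 1.} There is a Lie ring homomorphism $F:\fg(k)\to\fg(K)$, injective on $\fg'(k)$, with $F\Ad(g)=\Ad(f(g))F$ for all $g\in G(k)$.
\begin{proof}[Proof of Claim 1]
For $v\in\fu(k)$, let $Fv$ be the logarithm of the unipotent part of $f(\exp v)$. By Fact \ref{basic}(1) for $H$, the semisimple part is central in $H$ and $F$ is a homomorphism on $\fu(k)$.

Apply Theorem \ref{margulis} to the simply connected cover of $R'$ over each number field, and differentiate. This gives a homomorphism $F$ on $\fr'(k)$ with $f(\exp x)=\exp Fx$ for nilpotent $x$. Taking logarithms of the adjoint actions, we get $F[x,v]=[Fx,Fv]$ for $x\in\fr'(k)$ and $v\in\fu(k)$.

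Let $T:=Z(R)^0$ and let $\bar T$ be the closure of $f(T(k))$. Apply Lemma \ref{diff} to $T$ and to the image of $\bar T$ acting on the span of $F(\fu(k))$, and lift $\Qq$-linearly. This gives an additive map $F:\ft(k)\to\mathrm{Lie}(\bar T)$ with $F[t,v]=[Ft,Fv]$. As $\bar T$ centralizes $f(R(k))$, the three pieces form a homomorphism $\fg(k)\to\mathrm{Lie}(H)$. It is equivariant for $T(k)$ and for unipotent elements of $U(k)$ and $R'(k)$, hence for $G(k)$.

On $\fw(k)$ we have $f\exp=\exp F$ by Fact \ref{basic}(3), so $F$ is injective there. Suppose that $Fx=0$ with $x\in\fg'(k)\setminus\fw(k)$. Then $F$ kills the $k$-ideal generated by $[\fg,x]$. This ideal maps onto a non-zero ideal of $\fr'$. So it contains a simple factor of $\fr'$, whose image in the quotient would be nilpotent. Then $f$ kills a non-trivial unipotent element, a contradiction.
\end{proof}

\noindent{\bf Claim 2.} There are $\sigma_1,\dots,\sigma_m\in\Aut(k)$ and $\sigma_i$-semilinear Lie homomorphisms $F_i$ from $\fg(k)$ to the $K$-span $\fk$ of the image of $F$, with pairwise commuting images, such that $F-\sum F_i$ kills $\fg'(k)$ and has values in $\fz(\fk)$.
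\begin{proof}[Proof of Claim 2]
The ring $k\otimes_{\Qq}K$ consists of the locally constant functions $\Aut(k)\to K$. Extend $F$ linearly to $\fg(k)\otimes_{\Qq}K$. For a clopen $Y\subseteq\Aut(k)$, let $\fk_Y$ be the image of $1_Y(\fg(k)\otimes_{\Qq}K)$. Disjoint sets give commuting subalgebras. So there is a clopen partition $Y_1,\dots,Y_m$ with all $\fk_{Y_i}$ non-abelian and $m$ maximal. The clopen $Y\subseteq Y_i$ with $\fk_Y$ non-abelian form an ultrafilter, which converges to some $\sigma_i$. If $Y$ contains no $\sigma_i$, then $\fk_Y$ is abelian, hence central in $\fk$, and $F(1_Y\fg')=0$.

Let $F_i$ be the $\sigma_i$-semilinear map which agrees with $x\mapsto F(1_{Y_i}x)$ on a basis of $\fg(k)$ containing a basis of $\fg'(k)$. For $\lambda\in k$, the function $(\lambda-\sigma_i(\lambda))1_{Y_i}$ vanishes at $\sigma_1,\dots,\sigma_m$. So the two maps agree on $\fg'(k)$, and agree modulo $\fz(\fk)$ everywhere. The claim follows.
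\end{proof}

Let $K_0\supseteq k$ be a countable subfield of $K$ such that all $F_i$ have values in $\fg(K_0)$. Extend each $\sigma_i$ to an embedding $\tau_i:K\to K$, so that $K_0,\tau_1(K),\dots,\tau_m(K)$ are linearly disjoint over $k$. Let $P_i:\fg(K)\to\fg(K)$ be the $\tau_i$-semilinear extension of $F_i$. Then $P:=\sum P_i$ is injective on $\fg'(K)$. To see this, take a $k$-basis of $K$ containing $1$. The element $1$ and the elements $\tau_i(b)$, for the basis vectors $b\neq1$, are linearly independent over $K_0$. So the assertion follows from Claim 1.

\smallskip\noindent{\bf Claim 3.} The images of the maps $P_i$ span $\fg(K)$ modulo its center.
\begin{proof}[Proof of Claim 3]
For a word $w=i_1\dots i_n$ put $P_w:=P_{i_1}\cdots P_{i_n}$ and $\tau_w:=\tau_{i_1}\cdots\tau_{i_n}$. For fixed $n$, the maps $P_w$ have pairwise commuting images, and their sum $P^n$ is injective on $\fg'(K)$. The subalgebra spanned by these images decreases as $n$ grows. Fix $n>0$ from which it is constant, and call it $\fh$. The restrictions of the $P_w$ to $\fh$ satisfy the hypotheses of Lemma \ref{semilin}. We obtain $\fh=\fa\oplus\bigoplus\fh_w$ and $\Theta$.

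Let $e_w:\fg(K)\to{}^{\tau_w}\fh_w$ be the $w$-component of $\Theta^{-1}P_w$. Its other components have central values, because the images commute, so they vanish on $\fg'$. Hence the $e_w$ are jointly injective on $\fg'(K)$. Moreover, $e_w(x)=x\otimes1$ for $x\in\fh_w$, and $e_w$ has central values on the other summands of $\fh$.

Embed all the extensions $\tau_w:K\to K$ over $K$ into one field $\Omega\supseteq K$. Then $e_w$ becomes a $K$-linear homomorphism $\fg(K)\to\fh_w\otimes_K\Omega$ which is the inclusion on $\fh_w$. The $\Omega$-linear extension of $\sum e_w$ satisfies the hypotheses of Lemma \ref{retract}. Therefore $\fh+\fz(K)=\fg(K)$.
\end{proof}

By Claim 3, $\fz(\fk)\subseteq\fz(K)$, and Lemma \ref{semilin} applies to $\fg(K)$ and the maps $P_i$. The projections of the resulting decomposition give idempotents of $A_K$, and these lie in $A$ because $k$ is algebraically closed. So we may take $\fa=\fz_0$, and for the other summands $\fh_i$ we may take sums of the ideals $\fg_j$ from Lemma \ref{blocks}. They are then defined over $k$, and $\Theta$ is a $K$-isomorphism between the $k$-algebras $\bigoplus{}^{\sigma_i}\fh_i$ and $\fg_*$.

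Each component of the variety of such isomorphisms has a $k$-point. So $\Theta=\theta_1\theta_0$, with $\theta_0$ defined over $k$ and $\theta_1\in\Aut(\fg_*)^0(K)$. Let $F_0:=\theta_0\circ\bigoplus\sigma_i$, a Lie ring automorphism of $\fg_*(k)$, extended by zero on $\fz_0$. By Lemma \ref{lift}, after composing $f$ with an automorphism of $G_K$, the difference $F-F_0$ has central values. Hence it kills $\fg'$.

Claim 1 now gives $\Ad(f(g))=F_0\Ad(g)F_0^{-1}$ on $\fg_*$. The group $\Ad G$ is the connected subgroup of $\Aut(\fg_*)$ tangent to $\ad\fg_*$, and it is the product of the corresponding groups for the $\fh_i$. So $F_0$ normalizes $\Ad G(k)$. Thus $\Ad f(G(k))=\Ad G(k)$, which is the assertion.
\end{proof}

\section{The main results}
We first treat model completeness with parameters and then remove the parameters. The counterexample comes last, and it does not depend on Section 2.

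\subsection{With parameters}
\begin{proof}[Proof of Theorem A]
Assume (Z). Consider an embedding $G(L)\to G(M)$ as in Remark \ref{test}, fixing $G(K)$. By Theorem \ref{structure} and Lemma \ref{central}, it extends to an automorphism of $G(M)$. So it is elementary.

Suppose that (Z) fails. Then $Z_0$ is infinite and $\fz\cap\fw\neq0$. Take $K\preccurlyeq L\preccurlyeq M$ with $L$ big over $K$ and $M$ big over $L$. By saturation there is a homomorphism $\Qq\to Z_0(L)$, $q\mapsto z^q$, with $z\notin Z_0(K)$. For $D=G/G'$, the image of $z$ in the $\Qq$-vector space $D(L)/D(K)$ is non-zero. So there is a homomorphism $\ell:G(L)\to\Qq$, trivial on $G(K)$, with $\ell(z)=1$. Choose $w\in\exp(\fz\cap\fw)(M)\setminus G(L)$ and put
$$f(g):=g\,z^{-\ell(g)}w^{\ell(g)}.$$
If $f(g)=1$, then $w^{\ell(g)}\in G(L)$, so $\ell(g)=0$ and $g=1$. Thus $f$ is an embedding fixing $G(K)$. The element $f(z)=w$ is a product of commutators by Fact \ref{basic}(3), but $z$ is not. So $f$ is not elementary.

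Finally, suppose that (H) fails because of a finite extension $K_1$. If $K_1$ is not model complete with parameters, then neither is $\SL_2(K_1)$. Indeed, a field embedding induces an embedding of the groups $\SL_2$, in which the fields are uniformly interpreted with parameters from $\SL_2(\Qq)$. Otherwise $K_1^*/K_1^{*p}$ is infinite for some prime $p$. Then $K_1^*\preccurlyeq K_1^*\times\mathbb Z_{(p)}$ by the Szmielew invariants, and the embedding $(a,x)\mapsto(a,px)$ is not elementary. So the statement fails for $\Res_{K_1/K}\SL_2$ or for $\Res_{K_1/K}\gm$.
\end{proof}

For some groups we need neither (H) nor parameters.

\begin{cor}\label{unip}
Let $G$ be a unipotent group over $\Qq$ with one-dimensional center, for example a unitriangular group. If $K$ is a model complete field of characteristic $0$, then $G(K)$ is model complete.
\end{cor}
\begin{proof}
The case $G=\ga$ is well known, so assume $\fz\subseteq\fg'$. Let $f:G(L)\to G(M)$ be an embedding as in Remark \ref{test}. Its restriction to $G(\Qq)$ extends to an endomorphism of $G_M$. This endomorphism is injective on the center, so it is an automorphism. Thus we may assume that $f$ fixes $G(\Qq)$.

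Over $\Qq^{\mathrm{alg}}$ every block has a non-zero center, so there is only one block. Hence $A$ is local with residue field $\Qq$. The map $\phi$ of Proposition \ref{ring} reduces to a field embedding $L\to M$, which is elementary. Identify $L$ with its image, and apply Proposition \ref{untwist} and Lemma \ref{central}(1).
\end{proof}

\subsection{Without parameters}
\begin{proof}[Proof of Theorem B]
Let $k=\Qq^{\mathrm{alg}}$, so that $G(k)\preccurlyeq G(\Cc)$. Assume that $G(\Cc)$ is model complete. Then (Z) holds by Theorem A. Let $\theta$ be an endomorphism of $G_{\Cc}$ which is injective on $G(k)$. Its restriction to $G(k)$ is elementary, so it extends to an automorphism $\alpha$ of the saturated group $G(\Cc)$. By Theorem \ref{structure}, $\alpha^{-1}\theta$ is injective on the commutator subgroup $G'(\Cc)$. This proves (E).

Conversely, assume (Z) and (E). Let $K\supseteq k$ be algebraically closed and big over $k$, and let $f:G(k)\to G(K)$ be an embedding. We show that some automorphism of $G(K)$ maps the image of $f$ onto $G(k)$, so that $f$ is elementary. This suffices. Indeed, any embedding as in Remark \ref{test} can then be composed with an automorphism so as to fix $G(k)$, and Theorem A applies.

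By Theorem \ref{dense}, we may assume that $f(G(k))Z(K)=G(k)Z(K)$. Write $Z(K)=Z(k)\times Q$ with $Q$ a $\Qq$-vector space. Then $G(k)Z(K)=G(k)\times Q$.

\smallskip\noindent{\bf Case 1.} $\fz\subseteq\fg'$.

Let $f_1:G(k)\to G(k)$ be the first component of $f$. Its image contains $G'(k)\supseteq Z^0(k)$, so it has finite index. Hence $f_1$ is onto. Since $f_1=f$ on $G'(k)$, the kernel of $f_1$ meets $G'(k)$ trivially. So the kernel is central, and therefore finite. The second component of $f$ kills it as well, so it is trivial. Now Lemma \ref{central}(1) applies to $ff_1^{-1}$.

\smallskip\noindent{\bf Case 2.} $Z\cap G'$ is finite and $Z$ is infinite.

Let $\Delta$ be the torsion subgroup of $Z(K)$. It lies in $Z(k)$ and is Artinian. Write $Z(k)=\Delta\times Q_0$ and put $Q_1:=Q_0\times Q$. The divisible group $Q_1$ embeds in $(G/G')(K)$, and its preimage of $(G/G')(k)$ is $Q_0$. So there is a retraction $G(K)\to Q_1$ mapping $G(k)$ onto $Q_0$. This gives
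$$G(K)=\Gamma_K\times Q_1,\qquad G(k)=\Gamma\times Q_0,\qquad\Gamma\leqslant\Gamma_K,\qquad Z(\Gamma)=\Delta.$$
Write $f|_\Gamma=(f_1,\chi):\Gamma\to\Gamma\times Q_1$. As $f(Z(k))\subseteq Z(K)$, we have $f_1(\Gamma)\Delta=\Gamma$ and $f_1(\Delta)\subseteq\Delta$. As in Case 1, the kernel of $f_1$ is central. So it is torsion, and hence trivial. Then $f_1(\Delta)=\Delta$, since $\Delta$ is Artinian, and $f_1$ is an automorphism.

The homomorphism $\chi f_1^{-1}$ factors through $\Gamma/\Gamma'\Delta=(G/G'Z)(k)$. Since $Q_1$ is divisible, it extends to $\tilde\chi:\Gamma_K\to Q_1$. After applying the automorphism $(\gamma,q)\mapsto(\gamma,q\tilde\chi(\gamma)^{-1})$, we have $f(\Gamma)=\Gamma$. The image of $f$ is then $\Gamma\times Q_2$ with $Q_0\cong Q_2\leqslant Q_1$. As $Q_0$ is countable and $Q_1$ is not, an automorphism of $Q_1$ maps $Q_2$ onto $Q_0$.
\end{proof}

\begin{remark}
We comment on the two conditions.
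\begin{enumerate}
\item The proof of sufficiency uses (E) only for endomorphisms which are the identity on $R$. Consider the variety of $R$-equivariant Lie endomorphisms of $\fu$ that are singular on $\fw$. Given (Z), model completeness fails exactly when this variety has an irreducible component whose members have no common non-zero kernel vector. This is decidable.
\item Condition (E) holds if only finitely many minimal ideals of $\fg(\Cc)$ lie in $\fg'$, because they are then defined over $\Qq^{\mathrm{alg}}$. In a parabolic subgroup of a reductive group, each such ideal contains a highest root vector, and $Z\cap G'$ is finite. So all these groups, including the reductive ones, are model complete.
\item The product of the Heisenberg group with $\ga$ fails (Z). The group $(\Cc^2\oplus\Cc^2)\rtimes\SL_2(\Cc)$ satisfies (Z). It fails (E), as $(v,w)\mapsto(v+\xi w,0)$ shows for a transcendental $\xi$.
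\end{enumerate}
\end{remark}

\subsection{A split semisimple counterexample}
We use the following case of the Main Theorem of \cite{SY}.

\begin{theorem}\label{vxf}
Let $X$ be a geometrically integral projective variety over $\Qq$ such that $X(\Qq)=\emptyset$ and $X(\Cc)$ is Brody hyperbolic. Then the theory of fields $\Ff$ of characteristic $0$ with $X(\Ff)=\emptyset$ has a model companion.
\end{theorem}

Consider the plane curves $Y:b_0^5+b_1^5=b_2^5$ and $E:e_0^4+e_1^4=e_2^4$, of genus $6$ and $3$. Both have rational points. Put
$$\omega(b,e):=b_0^2e_0^2+b_1^2e_1^2+b_2^2e_2^2.$$
This form is positive on $Y(\Rr)\times E(\Rr)$. It does not vanish identically on any fiber of either projection of $Y\times E$. So $\omega(b,e)=0$ implies that $b$ and $e$ are interalgebraic over $\Qq$. For $b=(1:-1:0)$, and hence for a generic $b$, the form $\omega(b,\cdot)$ has eight simple zeros on $E$.

Let $X$ be the double cover of $Y\times E\times E$ given, in the total space of $\mathcal O(2,1,1)$, by
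$$w^2=-\omega(b,p)\,\omega(b,q).$$
It is projective and geometrically integral, and $X(\Rr)=\emptyset$. It is Brody hyperbolic, being finite over a product of hyperbolic curves. Let $\mathcal T$ be the model companion from Theorem \ref{vxf}.

\begin{proof}[Proof of Theorem C]
Let $K\models\mathcal T$. We use the Lang--Nishimura lemma: if $X(\Ff)=\emptyset$, then $X$ has no point over $\Ff((t))$, nor over the function field of a smooth $\Ff$-variety with a rational point.

In particular, $K(Y)$ is contained in a model $L$ of $\mathcal T$. Let $a\in Y(L)$ be the generic point, and let $\partial$ be a $K$-derivation of $L$ which is non-zero on $K(a)$. Put $N:=L((t))$, and let $\tau:=\exp(t\partial):L\to N$ be the Taylor embedding. The point $a':=\tau(a)$ is transcendental over $L$. So $a$ and $a'$ are algebraically independent over $\Qq$. Let $(p_0,q_0)$ be the generic point of $E\times E$ over $N$, and put
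$$N_1:=N(p_0,q_0),\qquad\delta:=-\omega(a,p_0)\,\omega(a',q_0),\qquad N_2:=N_1(\sqrt\delta).$$
We have $X(N_1)=\emptyset$.

\smallskip\noindent{\bf Claim.} $X(N_2)=\emptyset$.
\begin{proof}[Proof of Claim]
Suppose that $(b,p,q,w)\in X(N_2)$, and let $\bar N:=N^{\mathrm{alg}}$. Let $E_1$ and $E_2$ be the double covers of $E$ over $\bar N$ given by $\sqrt{\omega(a,\cdot)}$ and $\sqrt{\omega(a',\cdot)}$. Then $\bar NN_2$ is the function field of the quotient of $E_1\times E_2$ by the diagonal involution. A rational map from a product of two curves to a curve of genus at least $2$ factors through a projection. If it is invariant under the involution, it factors further through $E_i\to E$. So each of $b,p,q$ is defined over $\bar N(p_0)$ or over $\bar N(q_0)$. They are all defined over $\bar NN_1\cap N_2=N_1$. As $Y$ has larger genus than $E$, we get $b\in Y(N)$.

Since $X(N_1)=\emptyset$, the element $-\omega(b,p)\omega(b,q)$ is not a square in $N_1$. So it lies in $\delta N_1^{*2}$. Let $r\in E(\bar N)$ be a zero of $\omega(a,\cdot)$, and let $v$ be the valuation of $\bar NN_1$ along $\{r\}\times E$. Scale all homogeneous coordinates to be $v$-integral and primitive, which does not change square classes. Then $v(\delta)=1$. So, say, $v(\omega(b,p))>0$.

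As $v$ is trivial on $\bar N(q_0)$, it follows that $p=\gamma(p_0)$ for a non-constant map $\gamma:E\to E$, and that $\omega(b,\gamma(r))=0$. The map $\gamma$ is one of the finitely many automorphisms of $E$, so it is defined over $\Qq^{\mathrm{alg}}$. Therefore $b$, $\gamma(r)$, $r$ and $a$ are interalgebraic over $\Qq$. By symmetry, $b$ is also interalgebraic with $a'$, a contradiction.
\end{proof}

By the Claim, $N_2$ is contained in a model $M$ of $\mathcal T$, and $K\preccurlyeq L\preccurlyeq M$. For $G=\SO_4=(\SL_2\times\SL_2)/\mu_2$ and any field $\Ff$, we have
$$G(\Ff)=\{(g,h)\in\GL_2(\Ff)^2\mid\det g=\det h\}/\Ff^*.$$
For $x\in L^*$, let $s(x)$ be the square root of $\tau(x)/x$ in $1+tL[[t]]$. The map $s$ is multiplicative and $s(x^2)=\tau(x)/x$. Hence
$$f(g,h):=\bigl(g,\ s(\det h)^{-1}\tau(h)\bigr)$$
defines an embedding $f:G(L)\to G(M)$ fixing $G(K)$ pointwise. We show that it is not elementary.

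Let $u(\lambda)$ be the upper unitriangular matrix with entry $\lambda$. Consider the subgroups
$$\Ff_1:=\{(u(\lambda),1)\mid\lambda\in\Ff\},\qquad\Ff_2:=\{(1,u(\lambda))\mid\lambda\in\Ff\}.$$
The diagonal subgroup $D$ of $G(\Ff)$ is the centralizer of $(\mathrm{diag}(4,1),\mathrm{diag}(4,1))$. It acts transitively on each $\Ff_i\setminus\{1\}$, by scalars. So the two copies $\Ff_1,\Ff_2$ of the field $\Ff$ are definable, uniformly in $\Ff$, with parameters from $G(\Qq)$. For non-zero $\lambda\in\Ff_1$ and $\mu\in\Ff_2$, write $\lambda\sim\mu$ if some element of $D$ acts on $\Ff_1$ as $\lambda$ and on $\Ff_2$ as $\mu$. This definable relation holds exactly when $\lambda\mu$ is a square in $\Ff$.

For $y\in Y(\Ff_1)$ and $y'\in Y(\Ff_2)$, let $\Phi(y,y')$ be the formula
$$\exists p\in E(\Ff_1)\ \exists q\in E(\Ff_2)\quad\omega(y,p)\sim-\omega(y',q).$$
Then $\Phi(a,a)$ fails in $G(L)$, because $X(L)=\emptyset$. The map $f$ acts as the inclusion on the first field and as $\tau$ on the second, so it takes $(a,a)$ to $(a,a')$. But $\Phi(a,a')$ holds in $G(M)$, with the witnesses $p_0$ and $q_0$.
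\end{proof}

\begin{remark}
Three cases are not settled here.
\begin{enumerate}
\item We do not treat anisotropic semisimple normal subgroups. In particular, we do not answer the question at the end of \cite{HKTY} for absolutely simple anisotropic groups. Isotropy was needed only in order to apply Theorem \ref{bt}.
\item If a complex group is not defined over $\Qq^{\mathrm{alg}}$, then Theorem A applies to it, but we have no criterion without parameters.
\item In characteristic $p$, condition (Z) is not sufficient. Let $W_2$ be the group of Witt vectors of length two and let $\Gamma=(\ga\times W_2)(\Ff_p^{\mathrm{alg}})$. Then $\Gamma\times\mathbb Z/p\subseteq\Gamma\times\mathbb Z/p^2$ is a non-elementary inclusion between elementary extensions of $\Gamma$.
\end{enumerate}
\end{remark}

\end{document}
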